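\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Non-split linear sharply 2-transitive groups]{A short construction of non-split linear sharply 2-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20B22; Secondary 20E06, 20H20}
\keywords{sharply $2$-transitive, linear groups, free products.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
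\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bs}{\backslash}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Glasner and Gulko on embedding actions of countable linear groups into nonsplit sharply $2$-transitive actions of subgroups of $\SL_n(\R)$, $n\ge 3$. The action is obtained by repeatedly adding leaves to a tree, and linearity follows from one trace computation. The proof works over every uncountable field, and the resulting group has continuum many nonequivalent sharply $2$-transitive actions.
\end{abstract}
\maketitle

\section{Introduction}
An action $X\curvearrowleft\Gamma$ on a set with at least two points is \emph{sharply $2$-transitive} if any ordered pair of distinct points is carried to any such pair by exactly one group element. The model example is the affine group of a field. A sharply $2$-transitive group is \emph{split} if, like this example, it has a nontrivial normal abelian subgroup. It has \emph{permutational characteristic $2$} if its involutions have no fixed points. Throughout, groups and maps act on the right.

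Zassenhaus \cite{Z} showed that finite sharply $2$-transitive groups split. The same holds for linear ones whose permutational characteristic is not $2$, by work of Glasner and Gulko \cite{GG14} and of Glauberman, Mann and Segev \cite{GMS}. The first nonsplit examples are due to Rips, Segev and Tent \cite{RST}. Glasner and Gulko \cite{GG} then found nonsplit examples inside $\SL_n(\R)$, which moreover extend a prescribed action.

\begin{defi}
An action $A\bs L\curvearrowleft L$ is \emph{embedded} in $B\bs H\curvearrowleft H$ if $L\le H$ and $B\cap L=A$. Two actions of the same group are \emph{equivalent} if there is an equivariant bijection between the underlying sets.
\end{defi}

Our purpose is to give a simple proof of the following statement. For $k=\R$ it contains the main theorem of \cite{GG}.

\begin{theorem}[Linear sharply $2$-transitive groups]\label{thm:main}
Let $k$ be an uncountable field, $n\ge3$, and $L<\SL_n(k)$ a countable group with no involutions and no nontrivial scalar matrices. Let $A\le L$, and suppose that every nontrivial element of $L$ fixes at most one point of $A\bs L$. Then $A\bs L\curvearrowleft L$ is embedded in a nonsplit sharply $2$-transitive action $B\bs H\curvearrowleft H$ of permutational characteristic $2$, where $H$ is countable and $L<H<\SL_n(k)$.

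Furthermore, $H$ has $2^{\aleph_0}$ pairwise nonequivalent faithful primitive actions, all of them sharply $2$-transitive.
\end{theorem}

The theorem covers all local fields, including those of characteristic $2$, as anticipated in the introduction of \cite{GG}. It is also shown there that sharply $2$-transitive subgroups of $\SL_2(k)$ split, and the corresponding problem for $\GL_2$ and $\PGL_2$ is raised. Our construction shows that these groups behave differently.

\begin{theorem}\label{thm:two}
If $k$ is an uncountable field of characteristic different from $2$, then $\GL_2(k)$ and $\PGL_2(k)$ contain nonsplit sharply $2$-transitive groups.
\end{theorem}

The proof in \cite{GG} builds on the malnormality theorems of \cite{RST}. It realizes each free product and HNN extension of that construction in $\SL_n(\R)$, using projective dynamics and Baire category, and it takes the primitive actions from a theorem of Gelander and Glasner \cite{GeGl}. The work closest to ours is that of Tent and Ziegler \cite{TZ}, who fix the group in advance and extend a partial action step by step. They show in particular that $(F\times\Z/2\Z)*F$ is sharply $2$-transitive, where $F$ is free of countably infinite rank. Amelio and Andr\'e \cite{AA} embed this group in $\SL_3(\Z)$ by ping-pong, and so obtain linear examples, without a prescribed subgroup $L$. De la Nuez Gonz\'alez and Sullivan \cite{NS} use partial actions to obtain finitely presented examples, together with genericity results.

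From \cite{TZ} we take the use of partial actions, with a fresh free generator for each new pair to be reached. As in \cite{AA}, we treat linearity separately from the action. The simplification comes from letting the centralizer of an involution be just $\Z\times\Z/2\Z$, \emph{acting regularly from the outset}. The argument of \cite{TZ} has two families of generators, one of which must commute with the involution. It needs four extension lemmas, each examining the cyclically reduced words that could fix or reverse a pair. In our setting the commuting family disappears, and sharp $2$-transitivity follows once a certain graph is a tree. That condition is evident at every step, because we only add leaves. The regular subgroup also gives the last assertion of Theorem \ref{thm:main} by counting, so that \cite{GeGl} is not needed.

The other ingredients are familiar. The passage from a tree to a free action is the usual reduced word argument of Bass--Serre theory \cite{Se}. The linearity of free products over transcendental extensions goes back to Nisnevich \cite{Ni}, Wehrfritz \cite{We} and Shalen \cite{Sh}. We prove what we need of both, assuming only linear algebra and normal forms in free products.

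\section{Proof}
Let $A\le L$ be as in Theorem \ref{thm:main}. Let $C=\langle s\rangle\times\langle t\rangle$, where $s$ has infinite order and $t$ has order $2$, and let $F$ be the free group on $r_1,r_2,\dots$. Our group is
\[
H=L*C*F .
\]
Matrices play no role until Section \ref{sec:linear}.

\subsection{The main induction}
Let $C$ and $L$ act by right multiplication on the countable sets
\[
X=C \qquad\text{and}\qquad Y=(A\bs L)\sqcup L\sqcup L\sqcup\cdots
\]
respectively. A \emph{pair} is an ordered pair of distinct points, both in $X$ or both in $Y$. The group $C$ acts freely on the pairs in $X$, and by hypothesis $L$ acts freely on the pairs in $Y$. The orbit of a pair $p$ under the relevant group is its \emph{orbital} $[p]$. We write $\bar p$ for the reversed pair, and call $[p]$ \emph{symmetric} if $[p]=[\bar p]$.

\begin{defi}
Let $f=(f_0,f_1,\dots)$ be a sequence of partial bijections from $X$ to $Y$. For every index $i$ and every pair $p$ in the domain of $f_i$, the bipartite graph $T(f)$ has an edge $(i,p)$ joining $[p]$ to $[p^{f_i}]$. Its vertices are the endpoints of these edges.
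\end{defi}

Two distinct edges with the same endpoints count as a cycle. Note that if $[p]$ is a vertex of $T(f)$, then so is $[\bar p]$.

\begin{theorem}\label{thm:tree}
There are bijections $f_0,f_1,\ldots\colon X\to Y$ such that $T(f)$ is a tree.
\end{theorem}

The proof uses two properties of $X$ and $Y$.

\begin{lemma}\label{lem:orbitals}\leavevmode
\begin{enumerate}[(a)]
\item There is exactly one symmetric orbital, namely $[1,t]$ in $X$.
\item Let $Z$ be $X$ or $Y$, let $E\subset Z$ be finite, and let $V$ be a finite set of orbitals. Then for infinitely many $z\in Z\smallsetminus E$ the $2|E|$ orbitals $[e,z]$, $[z,e]$ with $e\in E$ are distinct and lie outside $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbitals in $X$ correspond to the nontrivial elements of $C$ via $[x,x']\mapsto x'x^{-1}$, and reversal corresponds to inversion. So only $[1,t]$ is symmetric. For (b) take $z=s^M$ with $M$ large. The elements $ze^{-1}$ are distinct and have a large positive exponent of $s$, while their inverses have a large negative one.

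If $\ell\in L$ reversed a pair in $Y$, then $\ell^2$ would fix it and $\ell$ would be an involution. So no orbital in $Y$ is symmetric. For (b) take $z$ in a copy of $L$ that meets neither $E$ nor any pair whose orbital is in $V$. This excludes only finitely many copies, and the $2|E|$ orbitals then lie outside $V$. They are distinct, because an element of $L$ carrying one of the $2|E|$ pairs to another must fix $z$, and so is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Call $f$ \emph{admissible} if all the $f_i$ are finite, all but finitely many are empty, and $T(f)$ is a tree containing $[1,t]$. To start, let $f_0$ send $(1,t)$ to any pair $q$ in $Y$ and let the other $f_i$ be empty. This is admissible, since $T(f)$ is the path with the three vertices $[q]$, $[1,t]$, $[\bar q]$. The following two moves preserve admissibility.

\smallskip
\emph{Adding an orbital.} Let $p$ be a pair in $X$ such that $[p]$ is not a vertex. Then $[\bar p]$ is not a vertex either, and $[\bar p]\neq[p]$ by Lemma \ref{lem:orbitals}(a). Choose a pair $q$ in $Y$ such that $[q]$ is a vertex, choose an empty $f_j$, and set $p^{f_j}=q$. This attaches the leaf $[p]$ to $[q]$ and the leaf $[\bar p]$ to $[\bar q]$.

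\smallskip
\emph{Adding a point.} Let $x\in X$ lie outside the domain $D$ of $f_i$. By finitely many applications of the first move, with indices $j\ne i$, we may assume that $[d,x]$ and $[x,d]$ are vertices for all $d\in D$. Take $z\in Y$ as in Lemma \ref{lem:orbitals}(b), with $E$ the range of $f_i$ and $V$ the current vertex set, and set $x^{f_i}=z$. The $2|D|$ new edges join the old vertices $[d,x]$ and $[x,d]$ to the $2|D|$ distinct new vertices $[d^{f_i},z]$ and $[z,d^{f_i}]$. Again we have only attached leaves.

\smallskip
Both moves remain valid with $X$ and $Y$ interchanged and all maps inverted. So any point of $X$ can be added to the domain of any $f_i$, and any point of $Y$ to its range. Carry out these countably many tasks in turn, skipping those already fulfilled. In the limit each $f_i$ is a bijection, and $T(f)$ is an increasing union of trees, hence a tree.
\end{proof}

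\subsection{From the tree to the action}

\begin{cor}\label{cor:action}
The action of $L$ on $Y$ extends to a sharply $2$-transitive action of $H$ on $Y$ in which $C$ acts regularly.
\end{cor}

\begin{proof}
Take $f$ as in Theorem \ref{thm:tree}. Let $c\in C$ act on $Y$ as $f_0^{-1}cf_0$, and let $r_i$ act as $f_0^{-1}f_i$. This defines an action of $H$ in which $C$ is regular. Put $r_0=1$. Then for all $i,j\geq0$ the element $r_i^{-1}cr_j$ acts as $f_i^{-1}cf_j$.

\emph{Transitivity on pairs.} Every orbital is a vertex of $T(f)$, since $f_0$ is a bijection. Suppose that two orbitals in $Y$ are joined to a common neighbor, by edges $(i,p)$ and $(j,p^c)$. Then $r_i^{-1}cr_j$ carries $p^{f_i}$ to $p^{cf_j}$, so the two orbitals lie in one $H$-orbit. As $T(f)$ is connected and bipartite, $H$ is transitive on the pairs in $Y$.

\emph{Freeness on pairs.} Suppose that $h\in H$ fixes a pair $q$. Write
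\[
h=\ell_0\,(r_{i_1}^{-1}c_1r_{j_1})\,\ell_1\cdots(r_{i_m}^{-1}c_mr_{j_m})\,\ell_m ,
\qquad \ell_\nu\in L,\quad c_\nu\in C,\quad i_\nu,j_\nu\ge0,
\]
with $m$ minimal, and assume that $m>0$. Apply the letters
\[
\ell_0,\ f_{i_1}^{-1},\ c_1,\ f_{j_1},\ \ell_1,\ \dots,\ f_{j_m},\ \ell_m
\]
to $q$ in turn. A letter from $L$ or $C$ preserves the orbital. A letter $f_i^{\pm1}$ moves between two pairs $p$ and $p^{f_i}$, and so crosses the edge $(i,p)$. We obtain a closed walk of length $2m$ in a tree, which must therefore cross some edge twice in succession. The letter between these two crossings fixes a pair, so it is trivial. Thus either $i_\nu=j_\nu$ and $c_\nu=1$ for some $\nu$, or $j_\nu=i_{\nu+1}$ and $\ell_\nu=1$ for some $0<\nu<m$. In the first case a bracket can be deleted, and in the second two brackets merge into one. This contradicts minimality. Hence $m=0$, so $h\in L$, and therefore $h=1$.
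\end{proof}

\subsection{Linearity of free products}\label{sec:linear}
The next proposition is a version of the classical results of \cite{Ni,We,Sh}.

\begin{prop}\label{prop:linear}
Let $k$ be an uncountable field, $n\ge2$, and let $G_0,G_1,\ldots$ be countable subgroups of $\GL_n(k)$ with no nontrivial scalar matrices. Then there are $u_i\in\SL_n(k)$, with $u_0=1$, such that the homomorphism
\[
\Phi\colon G_0*G_1*\cdots\to\GL_n(k),\qquad \Phi(g)=u_i^{-1}gu_i\quad(g\in G_i),
\]
is injective.
\end{prop}

\begin{proof}
The space $k^d$ is not a countable union of proper subspaces, since each of them contains only finitely many of the vectors $(1,a,\dots,a^{d-1})$. Let $S=\bigcup_i G_i\smallsetminus\{1\}$. As $S$ is countable and contains no scalars, some nonzero row vector $v$ is not an eigenvector of any $g\in S$. Then none of the functionals $w\mapsto vgw$ vanishes identically on the space of column vectors $w$ with $vw=0$. So we can choose $w$ with
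\[
vw=0\qquad\text{and}\qquad vgw\ne0\quad\text{for all }g\in S .
\]
The matrix $N=wv$ satisfies $N^2=0$. Choose distinct $a_0=0,a_1,a_2,\ldots$ in $k$. Let $k_0$ be the countable field generated by the $a_i$ and by the entries of $v$, $w$ and the elements of $S$. Choose $\tau\in k$ transcendental over $k_0$, and put $u_i=1+\tau a_iN$. Then $u_i\in\SL_n(k)$ and $u_iu_j^{-1}=1+\tau(a_i-a_j)N$.

The map $\Phi$ is injective on each factor. An element that is not conjugate into a factor is conjugate to a word $g_1\cdots g_m$ with $m\ge2$, $1\ne g_\nu\in G_{i_\nu}$ and $i_\nu\ne i_{\nu+1}$, where $\nu$ is read modulo $m$. Put $b_\nu=a_{i_\nu}-a_{i_{\nu+1}}\ne0$. Then
\[
\tr\Phi(g_1\cdots g_m)=\tr\bigl(g_1(1+\tau b_1N)\cdots g_m(1+\tau b_mN)\bigr)
\]
is a polynomial in $\tau$ over $k_0$, in which the coefficient of $\tau^m$ is
\[
b_1\cdots b_m\tr(g_1wv\cdots g_mwv)=\prod_{\nu=1}^m b_\nu\,(vg_\nu w)\ne0 .
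\]
So this trace is not in $k_0$, and $\Phi(g_1\cdots g_m)\ne1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Linearity.} Choose $\lambda\in k^*$ of infinite order, and realize $C$ in $\SL_n(k)$ by
\[
s=\begin{pmatrix}\lambda&0&0\\0&\lambda&0\\0&0&\lambda^{-2}\end{pmatrix}\oplus I_{n-3},
\qquad
t=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}\oplus I_{n-3}.
\]
This group contains no nontrivial scalars. Proposition \ref{prop:linear}, with $G_0=L$, $G_1=C$ and $G_i=\langle s\rangle$ for $i\ge2$, embeds the countable group $H=L*C*F$ in $\SL_n(k)$ by a map that is the identity on $L$.

\emph{The action.} Let $\rho\colon H\to\Sym(Y)$ be the sharply $2$-transitive action of Corollary \ref{cor:action}, and let $B$ be the stabilizer of the point $A\in A\bs L\subset Y$. Then $Y\cong B\bs H$ and $B\cap L=A$. Every involution of the free product $H$ is conjugate into a factor, hence to $t$. As $C$ is regular, $t$ has no fixed point, so the permutational characteristic is $2$.

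\emph{Nonsplitting.} Given $1\ne h\in H$, choose a generator $r=r_i$ that does not occur in $h$. By the normal form for free products, $h^{-1}r^{-1}h^{-1}rhr^{-1}hr\neq1$. Thus $h$ does not commute with its conjugate $r^{-1}hr$, and so lies in no normal abelian subgroup.

\emph{Many actions.} For $I\subset\{1,2,\dots\}$, let $\rho_I$ be the composite of $\rho$ with the automorphism of $H$ that inverts $r_i$ for $i\in I$ and fixes $L$, $C$ and the other $r_i$ pointwise. These actions are sharply $2$-transitive, hence faithful and primitive. They all agree on $C$, and they are pairwise distinct because $\rho$ is faithful. An equivalence between two of them is a permutation of $Y$ commuting with the transitive group $\rho(C)$. Such a permutation is determined by the image of one point, so there are only countably many. Hence each $\rho_I$ is equivalent to only countably many $\rho_J$, and there are $2^{\aleph_0}$ equivalence classes.
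\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $L$ trivial, so that $H=C*F$ is nonsplit and sharply $2$-transitive by the above. Realize $C$ in $\GL_2(k)$ by $s=\diag(\lambda,1)$ and $t=\diag(-1,1)$. Proposition \ref{prop:linear} embeds $H$ in $\GL_2(k)$. Being nonsplit, $H$ has trivial center, so it maps injectively to $\PGL_2(k)$.
\end{proof}

\begin{remark}
The actions $\rho_I$ differ by automorphisms of $H$. The construction also gives $2^{\aleph_0}$ actions of $H$ that are not even isomorphic as permutation groups. In the proof of Theorem \ref{thm:tree}, use only indices $j\ge2$ when adding orbitals. After each task, pick a point outside the ranges of $f_0$ and $f_1$, add it to the range of $f_0$, and then add it to the range of $f_1$ in one of two different ways, as Lemma \ref{lem:orbitals}(b) allows. These choices produce $2^{\aleph_0}$ distinct permutations $f_1f_0^{-1}$ of $X$. With $y=1^{f_0}$, this permutation sends $c$ to the unique $c'\in C$ such that $y^{cr_1}=y^{c'}$. It is therefore determined by the permutation group together with the marking $(y,s,t,r_1)$. Each of our permutation groups has only countably many markings, so $2^{\aleph_0}$ isomorphism types occur.
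\end{remark}

\begin{thebibliography}{GMS15}

\bibitem[AA26]{AA}
M. Amelio and S. Andr\'e, \emph{Non-split sharply 2- and 3-transitive groups in $\SL_n(\Z)$}, preprint (2026), arXiv:2604.07001.

\bibitem[GeGl13]{GeGl}
T. Gelander and Y. Glasner, \emph{An Aschbacher--O'Nan--Scott theorem for countable linear groups}, J. Algebra \textbf{378} (2013), 58--63.

\bibitem[GG14]{GG14}
Y. Glasner and D. D. Gulko, \emph{Sharply 2-transitive linear groups}, Int. Math. Res. Not. IMRN (2014), no.~10, 2691--2701.

\bibitem[GG21]{GG}
Y. Glasner and D. D. Gulko, \emph{Non-split linear sharply 2-transitive groups}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2305--2317; arXiv:1608.04085.

\bibitem[GMS15]{GMS}
G. Glauberman, A. Mann and Y. Segev, \emph{A note on groups generated by involutions and sharply 2-transitive groups}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1925--1932.

\bibitem[Nis40]{Ni}
V. L. Nisnevich, \emph{\"Uber Gruppen, die durch Matrizen \"uber einem kommutativen Feld isomorph darstellbar sind}, Mat. Sbornik \textbf{8} (1940), 395--403.

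\bibitem[NS25]{NS}
J. de la Nuez Gonz\'alez and R. Sullivan, \emph{Two generalisations of sharp $k$-transitivity}, preprint (2025), arXiv:2502.11166.

\bibitem[RST17]{RST}
E. Rips, Y. Segev and K. Tent, \emph{A sharply 2-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem[Ser80]{Se}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sha79]{Sh}
P. B. Shalen, \emph{Linear representations of certain amalgamated products}, J. Pure Appl. Algebra \textbf{15} (1979), 187--197.

\bibitem[TZ16]{TZ}
K. Tent and M. Ziegler, \emph{Sharply 2-transitive groups}, Adv. Geom. \textbf{16} (2016), 131--134.

\bibitem[Weh73]{We}
B. A. F. Wehrfritz, \emph{Generalized free products of linear groups}, Proc. London Math. Soc. (3) \textbf{27} (1973), 402--424.

\bibitem[Zas36]{Z}
H. Zassenhaus, \emph{\"Uber endliche Fastk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1936), 187--220.

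\end{thebibliography}
\end{document}
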